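\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Equivariant Bifurcation and Absolute Irreducibility in $\R^{4k+2}$\\
{\normalsize The dimensions in which the algebraic Ize conjecture holds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
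\maketitle

\begin{abstract}
The algebraic Ize conjecture (AIC) asserts that an absolutely irreducible real representation of a compact Lie group has an odd dimensional fixed point space. Where it holds, loss of stability forces a bifurcation of steady states. It fails in dimension $4$, and Lauterbach and Matthews conjectured that it holds in all dimensions $2 \bmod 4$. We prove that it holds, for all compact Lie groups, in a positive proportion of these dimensions, but not in all of them. The dimensions in which it fails are the multiples of an infinite sequence $4,34,\dots$ with only $O(x^{1/2+\varepsilon})$ terms up to $x$. In particular the (AIC) is true in dimensions $6,10,14,18,22,26$ and $30$. For an odd prime $p$ it is true in dimension $2p$ if and only if $p$ is not a Fermat prime greater than $5$. The main tool is a reduction theorem which leaves finitely many groups in each dimension. We combine it with consequences of the classification of finite simple groups.
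\end{abstract}

\section{Introduction}
When a fully symmetric steady state loses stability through a real eigenvalue, the symmetry group generically acts absolutely irreducibly on the kernel of the linearization. If some subgroup has an odd dimensional fixed point space in this kernel, a degree argument gives new steady states, whatever the nonlinear terms are. This extends the Equivariant Branching Lemma, see \cite{ChL}. One would therefore like to know when such a subgroup exists. In odd dimensions the trivial subgroup will do.

Lauterbach and Matthews \cite{LM} found absolutely irreducible actions on $\R^4$ with no such subgroup. Series of examples in $\R^8$ are due to Lauterbach \cite{La} and to Lauterbach and Schwenker \cite{LSch}. For dimensions $2\bmod 4$ it was conjectured in \cite{LM} that there are no examples, see also \cite[Section 2]{La} and \cite[Section 7]{LSch}. Ruan \cite{Ru} proved this for finite solvable groups in dimension $6$, and the computer searches reported in \cite{La} found no examples in dimensions $6,10,14,18$. We know of no published proof covering all groups in any even dimension greater than $2$. Recent work of Ghanem \cite{Gh} takes the parity condition as a hypothesis and derives global bifurcation from it.

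In this paper we study the set of all dimensions in which an odd dimensional fixed point space is guaranteed. The results are Theorems \ref{A} and \ref{B} in the next section. Section \ref{sec:even} collects elementary tools, and Section \ref{sec:constr} constructs the groups which account for the Fermat primes. In Section \ref{sec:red} we state the Reduction Theorem, from which we derive the main results in Sections \ref{sec:A} and \ref{sec:B}. Its proof is postponed to Section \ref{sec:C}. We close with the consequence for bifurcations and some open questions.

Two pieces of work in group theory are related to ours. Hiss and Lutowski \cite{HL} settle a different fixed point question, on irreducible real representations of odd dimension, by reduction to simple groups. For a finite group the dimension of a fixed point space is a multiplicity in a permutation representation, and the divisibility of such multiplicities is studied by Bartel and Dokchitser \cite{BD}.

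\section{The Ize conjecture}
The conjecture is attributed to Ize by Field \cite{Fd}. We use the algebraic form given in \cite[Section 2]{La}. Groups are compact Lie groups, possibly finite. Representations are real and orthogonal unless we say otherwise, $V_\C$ is the complexification of $V$, and $V^H$ is the fixed point space of a subgroup $H$.

\begin{definition}
A representation $V$ of $G$ is \emph{even} if $\dim V^H$ is even for every subgroup $H$ of $G$. A \emph{counterexample} is an even, absolutely irreducible representation. Let $\cF$ be the set of dimensions of counterexamples. We say that \emph{the (AIC) holds in dimension $n$} if $n\notin\cF$. An element of $\cF$ is \emph{basic} if none of its proper divisors lies in $\cF$, and $\cB$ is the set of basic dimensions.
\end{definition}

\begin{theorem}\label{A}
\begin{enumerate}
\item $\cF$ is the set of multiples of the elements of $\cB$. The set $\cB$ is infinite and consists of $4$ and of numbers congruent to $2\bmod4$. For every $\varepsilon>0$ it has $O(x^{1/2+\varepsilon})$ elements up to $x$.
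\item Among the dimensions $n\equiv2\bmod 4$, those in which the (AIC) holds have a natural density $\delta$, and $0<\delta\le 16/17$.
\item Among the dimensions $2m$ where $m$ has no prime factor $\le y$, the density of those in which the (AIC) holds tends to $1$ as $y\to\infty$.
\item If the (AIC) holds in dimension $n$, then it holds in dimension $np$ for all but $O_{n,\varepsilon}(x^{1/2+\varepsilon})$ of the primes $p\le x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
\begin{enumerate}
\item Let $p$ be an odd prime. The (AIC) holds in dimension $2p$ if and only if $p$ is not a Fermat prime greater than $5$.
\item The (AIC) holds in dimensions $2,6,10,14,18,22,26,30$ and fails in dimension $34$.
\end{enumerate}
\end{theorem}

The positive statements depend on the classification of finite simple groups through the published results (F1)--(F4) in Section \ref{sec:A} and (L1)--(L3) in Section \ref{sec:B}.

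We call a complex character \emph{orthogonal} if it is afforded by a real representation. A real-valued irreducible character is orthogonal if its degree is odd, or if it has odd multiplicity in a real representation. We refer to \cite{Is} for character theory, and we use the character tables of the groups $\SL_2(q)$ freely.

\section{Even representations}\label{sec:even}
Three observations will be used throughout. Restrictions of even representations are even. If $V$ is even, then $V^L$ is an even representation of the normalizer $N_G(L)$. If $V_1\oplus V_2$ and $V_1$ are even, then so is $V_2$.

\begin{lemma}\label{lem:elem}
Let $V$ be an even representation of $G$.
\begin{enumerate}
\item Every $g\in G$ has determinant $1$.
\item $V$ is an even representation of $G\times\{\pm1\}$.
\item Every multiple of an element of $\cF$ lies in $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. An orthogonal map $g$ has determinant $(-1)^{\dim V-\dim V^{\langle g\rangle}}$.

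2. A subgroup containing $(1,-1)$ fixes only $0$. Any other subgroup is the graph of a homomorphism $\epsilon:K\to\{\pm1\}$ with $K\subset G$. Its fixed point space has dimension $\dim V^K$ if $\epsilon=1$, and $\dim V^{\ker\epsilon}-\dim V^K$ otherwise.

3. If $V$ is a counterexample, the wreath product of $G$ with the symmetric group of degree $j$ acts absolutely irreducibly on $V^{\oplus j}$. The fixed point space of a subgroup $H$ is a direct sum over the orbits of $H$ on the $j$ summands. Each term is isomorphic to the fixed point space in $V$ of a subgroup of $G$.
\end{proof}

Clearly $\cF$ contains no odd number, and $2\notin\cF$ by part 1. Since $4\in\cF$ by \cite{LM}, the number $4$ is basic and all other basic dimensions are $2\bmod4$.

The next lemma produces smaller counterexamples from a given one.

\begin{lemma}\label{lem:descent}
Let $V$ be a counterexample for $G$. Let $N$ be a closed normal subgroup on which $V$ is a multiple of an absolutely irreducible real representation $W$. Suppose that $L\subset N$ is closed, that $\dim W^L=1$, and that every $G$-conjugate of $L$ is an $N$-conjugate of $L$. Then $\dim V/\dim W\in\cF$.
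\end{lemma}
\begin{proof}
The space $V^L$ has this dimension and is an even representation of $N_G(L)$. Write $V_\C=W_\C\otimes R$ with $N$ acting on the first factor, and let $w$ span $W^L$. An $N_G(L)$-invariant subspace of $V_\C^L$ has the form $w\otimes R'$. Under $N$ it generates $W_\C\otimes R'$, which is then invariant under $N\,N_G(L)=G$. So $R'$ is $0$ or $R$, and $V^L$ is absolutely irreducible.
\end{proof}

The remaining lemmas of this section detect odd dimensional fixed point spaces.

\begin{lemma}\label{lem:odd}
Let $Y$ be a representation of a finite group, let $C$ be a subgroup of odd prime order, and let $g$ normalize $C$ and induce on it an automorphism of even order $b$. If $(\dim Y-\dim Y^C)/b$ is odd, then $Y$ is not even.
\end{lemma}
\begin{proof}
Let $Y'$ be the orthogonal complement of $Y^C$. Then $Y'_\C$ is the sum of the isotypic components $Y_\lambda$ for the nontrivial characters $\lambda$ of $C$, and $g$ permutes them in cycles of length $b$. Hence
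\[
\dim Y^{\langle g\rangle}-\dim Y^{C\langle g\rangle}=\dim (Y')^{\langle g\rangle}=\sum_\lambda\dim_\C Y_\lambda^{\langle g^b\rangle},
\]
with one $\lambda$ from each cycle. Since $g^{b/2}$ inverts $C$, the map $Jy=\overline{g^{b/2}y}$ is an antilinear automorphism of $Y_\lambda$, and $J^2=g^b$. It interchanges the eigenspaces of $g^b$ for conjugate eigenvalues. On the eigenspace for $-1$ it is a quaternionic structure, so this eigenspace has even dimension. Thus $\dim Y_\lambda^{\langle g^b\rangle}\equiv\dim Y_\lambda\bmod 2$, and the sum is congruent to $\dim Y'/b$.
\end{proof}

\begin{lemma}\label{lem:sl2}
Let $q\ge5$ be odd. No absolutely irreducible real representation of $\SL_2(q)$ of dimension $2\bmod4$ is even.
\end{lemma}
\begin{proof}
Let $V$ be such a representation and $\theta$ its character. The center acts trivially, for otherwise restriction to a quaternion subgroup would give $4\mid\dim V$. So we work in $\PSL_2(q)$. Let $\eta=\pm1$ with $q\equiv\eta\bmod4$, and let $T$ be a cyclic subgroup of the even order $(q-\eta)/2$. By the character table $\theta(1)=q+\eta$ and
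\[
\theta|_T=2\,\mathrm{reg}_T+\eta(\lambda+\bar\lambda),
\]
where $\mathrm{reg}_T$ is the regular character and $\lambda^2\ne1$. Let $w\notin T$ be an involution inverting $T$. All involutions of $\PSL_2(q)$ are conjugate. So for a subgroup $C\subset T$ on which $\lambda$ is nontrivial we get
\[
\dim V^{C\langle w\rangle}=\tfrac12\bigl(\dim V^C+\theta(w)\bigr)=|T:C|+\tfrac12\theta(w).
\]
This applies to $T$ and to its subgroup of index $2$, and the two dimensions differ by one.
\end{proof}

For $q\equiv1\bmod4$ and $l\ge1$ the group $\PSp_{2l}(q)$ has two real Weil representations $W,W'$ of dimension $(q^l+1)/2$, see \cite{Ge}. Their complexifications are realized on the even functions on $\F_q^l$. An element $a$ of a long root subgroup $Z\cong\F_q$ acts by multiplication with $\psi(ax_1^2)$ and $\psi(\nu ax_1^2)$ respectively, where $\psi$ is a nontrivial additive character and $\nu$ is a nonsquare.

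\begin{lemma}\label{lem:weil}
Let $S=\PSp_{2l}(q)$, $q\equiv1\bmod 4$, be normal in a finite group $G$. Let $V$ be an irreducible representation of $G$ whose restriction to $S$ is $e(W\oplus W')$ with $e$ odd. Then $V$ is not even.
\end{lemma}
\begin{proof}
By the above description every nontrivial character of $Z$ has the odd multiplicity $eq^{l-1}$ in $V_\C$. Write $q=r^f$ with $r$ prime, and let $\omega$ generate $\F_r^*$. We claim that some $g\in G$ normalizes $Z$ and acts on it as multiplication by $\omega$. If $f$ is even, then $\omega$ is a square in $\F_q$ and a diagonal element of $S$ will do. Let $f$ be odd. Since $G$ interchanges $W$ and $W'$, its image in $\Out(S)=\Z_2\times\Z_f$ has even order. So $G$ induces all automorphisms coming from symplectic similitudes, and one of these acts on $Z$ as required.

Let $Z_0$ have index $r$ in $Z$. It is normalized by $g$. Lemma \ref{lem:odd} applies to $Y=V^{Z_0}$, $C=Z/Z_0$ and $b=r-1$, because $(\dim Y-\dim Y^C)/b=eq^{l-1}$.
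\end{proof}

\section{Construction of groups}\label{sec:constr}
Let $f\ge2$, $q=4^f$ and $S=\SL_2(q)$. Let $\phi$ be the field automorphism $x\mapsto x^{2^f}$, which has order $2$. We put
\[
G=S\rtimes\langle g\rangle,\qquad G_1=S\times\langle g^2\rangle,
\]
where $g$ has order $4$ and acts on $S$ as $\phi$. Choose a faithful character $\lambda$ of the diagonal torus $T\cong\F_q^*$. The corresponding principal series character of $S$ is irreducible of degree $q+1$. Its value is $1$ on involutions, $\lambda+\bar\lambda$ on $T\setminus\{1\}$, and $0$ on nontrivial elements of order dividing $q+1$. It is afforded by a real representation $W$. We let $g^2$ act on $W$ as $-1$ and define $V$ to be the representation of $G$ induced from this representation of $G_1$.

\begin{proposition}\label{prop:ex}
$V$ is a counterexample. Hence $2(4^f+1)\in\cF$ for all $f\ge2$.
\end{proposition}
\begin{proof}
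On $G_1$ we have $V=W\oplus W'$, where $W'$ belongs to $\lambda^{2^f}$. Since $2^f\not\equiv\pm1\bmod(q-1)$, the summands are inequivalent and $V$ is absolutely irreducible. Their characters are Galois conjugate, so $\dim V^K=2\dim W^K$ for $K\subset G_1$. If $g^2\in K$, then $V^K=0$.

Now let $K\not\subset G_1$ and $g^2\notin K$. Then $K$ maps isomorphically onto a subgroup $\bar K$ of $\bar G=S\rtimes\langle\phi\rangle$. It also maps onto $G/S$, which gives a surjection $\bar K\to\Z_4$. Put $L=\bar K\cap S$. The elements of $\bar K\setminus L$ map to generators of $\Z_4$, so their orders are divisible by $4$. On $L$ the surjection restricts to a character $\epsilon$ of order $2$. Now $\dim V^K=\dim W^{K\cap G_1}$ is the multiplicity of $\epsilon$ in $W|_L$.

By Dickson's list \cite[II.8.27]{Hu}, a subgroup of $S$ with a character of order $2$ is an elementary abelian $2$-group, or dihedral of order $2d$ with $d>1$ dividing $q\pm1$. (The other subgroups are perfect, or have abelianization of odd order.)

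If $L$ is a $2$-group, the multiplicity is $q/|L|$. If $|L|$ were equal to $q$, then $\bar K$ would be a Sylow $2$-subgroup of $\bar G$. It would contain a conjugate of $\phi$, which is an involution outside $L$. So $q/|L|$ is even.

Let $L$ be dihedral. If $d\mid q-1$, then $\bar K$ is conjugate to a subgroup of $N_{\bar G}(T)=T\rtimes(\Z_2\times\Z_2)$, which has no element of order $4$. So $d\mid q+1$, and the multiplicity is
\[
\frac12\Bigl(\frac{q+1}{d}-1\Bigr).
\]
Every prime factor of $q+1=(2^f)^2+1$ is $1\bmod4$, so this number is even.
\end{proof}

\section{The Reduction Theorem}\label{sec:red}
Let $G$ act absolutely irreducibly on $V$, with $\dim V=n$, and let $N$ be a closed normal subgroup. By Clifford's theorem the character of $N$ on $V_\C$ is
\begin{equation}\label{eq:cliff}
e\,(\theta^{(1)}+\dots+\theta^{(k)}),\qquad n=e\,k\,\theta(1),
\end{equation}
where the $\theta^{(j)}$ are the distinct $G$-conjugates of an irreducible character $\theta$.

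A \emph{component} of a finite group is a subnormal quasisimple subgroup. Distinct components commute, and we write $E=S_1\cdots S_t$ for the product of all of them, see \cite[Section 31]{As}. By Lemma \ref{lem:elem} every $n\in\cF$ is the dimension of a counterexample with $-1\in G\subset\OO(V)$.

\begin{theorem}[Reduction Theorem]\label{C}
Let $n\in\cB$, $n\ne4$, and let $V$ be a counterexample of dimension $n$ with $-1\in G\subset\OO(V)$. Then $G$ is finite, and every nilpotent normal subgroup lies in $\{\pm1\}$. For every normal subgroup $N$ the following hold, in the notation \eqref{eq:cliff}.
\begin{enumerate}
\item $\theta$ is faithful.
\item If $\theta(1)$ is even, then $e$ and $k$ are odd and $\theta$ is orthogonal.
\item If $\theta(1)$ is odd and $k\le2$, then $\theta$ is orthogonal. If $ek=2$, then $k=2$.
\item We have $E\ne1$. For $N=E$ we have $\theta=\theta_1\otimes\dots\otimes\theta_t$, where $\theta_i$ is a faithful irreducible character of $S_i$ of degree at least $3$, and $ek$ divides $|\Out(E/Z(E))|$. If $\theta$ is orthogonal, then so is each $\theta_i$.
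\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:C} and does not use the classification.

\begin{rem}
By Jordan's theorem the order of such a group $G$ is bounded in terms of $n$. So in each dimension $2\bmod4$ the (AIC) is decided by finitely many groups. This is in contrast with the infinite series in the basic dimension $4$.
\end{rem}

Every integer $d\ge4$ is a character degree of an alternating group, and every prime $p\ge5$ is one of $\PSL_2(p)$. To obtain a sparse set of dimensions we have to remove these two families.

\begin{lemma}\label{lem:excl}
In the situation of Theorem \ref{C} let $S$ be a component which is normal in $G$, and take $N=S$ in \eqref{eq:cliff}.
\begin{enumerate}
\item If $S=A_a$ with $a\ge7$, then $\theta$ is not the standard character of degree $a-1$.
\item $S/Z(S)$ is not isomorphic to $\PSL_2(p)$ for a prime $p\ge5$.
\end{enumerate}
\end{lemma}
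\begin{proof}
Since $n$ is basic, Lemma \ref{lem:descent} cannot apply with $\dim W>1$.

1. The standard character and the class of point stabilizers are invariant under all automorphisms. So Lemma \ref{lem:descent} would apply with $L=A_{a-1}$.

2. Suppose otherwise. Then $k\le|\Out(S)|=2$, and $\theta$ is orthogonal by Theorem \ref{C}. If $\theta(1)$ is even, the character of $S$ on $V$ is an odd multiple of $\theta$. Then $\theta$ is afforded by an even representation, contrary to Lemma \ref{lem:sl2}.

So $\theta(1)$ is odd and $S=\PSL_2(p)$. Either $\theta$ is the Steinberg character, or $p\equiv1\bmod4$ and $\theta$ is a Weil character of degree $(p+1)/2$. In the first case $k=1$ and Lemma \ref{lem:descent} applies with $L$ a Borel subgroup. In the second case it applies with $L$ a Sylow $p$-subgroup if $k=1$. If $k=2$, then $e$ is odd and Lemma \ref{lem:weil} gives a contradiction.
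\end{proof}

\section{Proof of Theorem A}\label{sec:A}
For a nonabelian finite simple group $S$ let $D(S)$ be the set of degrees $d>1$, $4\nmid d$, of irreducible characters of its universal cover. We put
\[
D'(A_a)=D(A_a)\setminus\{a-1\}\quad(a\ge9),\qquad D'(\PSL_2(p))=\emptyset\quad(p\text{ prime}),
\]
and $D'(S)=D(S)$ in all other cases. Fix $s>1/2$ and let
\[
z_S=\sum_{d\in D(S)}d^{-s},\qquad z'_S=\sum_{d\in D'(S)}d^{-s}.
\]
For $S$ of Lie type let $\rho$ be the rank of the underlying algebraic group and $q$ the field parameter. We use the convention that $q$ is an odd power of $\sqrt2$ or $\sqrt3$ for the Suzuki and Ree groups. There are boundedly many $S$ for each pair $(\rho,q)$. We quote the following facts.
\begin{itemize}
\item[(F1)] There is an absolute constant $c_0>0$ such that $d\ge c_0q^\rho$ for all $S$ of Lie type and all $d\in D(S)$ (Landazuri and Seitz \cite{LaS}).
\item[(F2)] For $S$ of Lie type, $|D(S)|$ is bounded in terms of $\rho$. This is a consequence of Lusztig's Jordan decomposition of characters, see \cite{GM}.
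\item[(F3)] For every $\tau>0$ the sum $\sum_\chi\chi(1)^{-\tau}$ over all irreducible characters is uniformly bounded for the alternating groups, and for the quasisimple groups of Lie type of rank at least some $\rho(\tau)$ (Liebeck and Shalev \cite{LS1,LS2}).
\item[(F4)] For $a\ge9$ an irreducible character of the symmetric group of degree $a$ has degree at least $a(a-3)/2$, unless it is linear or the product of a linear character with the standard one (Rasala \cite{Ras}).
\end{itemize}

\begin{lemma}\label{lem:zeta}
The sum of $z'_S+z_S^2$ over all nonabelian finite simple groups converges.
\end{lemma}
\begin{proof}
We may disregard finitely many groups, so $S$ is alternating or of Lie type.

Let $S=A_a$. The double cover contains a central product of two quaternion groups of order $8$, lying over two disjoint Klein four groups. So its faithful irreducible characters have degrees divisible by $4$ and do not contribute. By (F4) the elements of $D'(S)$ are at least $a(a-3)/4$. Choose $\tau>0$ with $s-\tau>1/2$. Then (F3) gives $z'_S=O(a^{-2(s-\tau)})$, and $z_S\le z'_S+(a-1)^{-s}$. Both $z'_S$ and $z_S^2$ are summable.

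Let $S$ be of Lie type and put $\rho_0=\max(12,\rho(1/4))$. For $\rho\ge\rho_0$ we get $z_S=O(q^{-\rho/4})$ from (F1) and (F3), which is summable over $q$ and $\rho$. For $\rho<\rho_0$ we get $z_S=O(q^{-\rho s})$ from (F1) and (F2). This is summable over $q$ if $\rho\ge2$. If $\rho=1$, then $z_S^2=O(q^{-2s})$ is summable, and $z'_S$ vanishes unless $q$ is a proper power of a prime. The sum of $q^{-s}$ over such $q$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
1. The description of $\cF$ and the congruences were obtained in Section \ref{sec:even}. The Fermat numbers $F_j=2^{2^j}+1$ are pairwise coprime, and $2F_j\in\cF$ for $j\ge2$ by Proposition \ref{prop:ex}. Each $2F_j$ has a basic divisor greater than $2$, so $\cB$ is infinite.

Let $n\in\cB$ with $4\ne n\le x$. Theorem \ref{C} with $N=E$ gives
\[
n=c\,u,\qquad u=\theta_1(1)\cdots\theta_t(1),\qquad c\ \text{ divides }\ |\Out(E/Z(E))|.
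\]
We count the possible $u$ and $c$ separately.

Collect the factors of $u$ according to the isomorphism type $S$ of $S_i/Z(S_i)$. A component which is the only one of its type is normal in $G$, and then its degree lies in $D'(S)$ by Lemma \ref{lem:excl}. So each $S$ contributes to $u$ either nothing, or one element of $D'(S)$, or a product of at least two elements of $D(S)$. Summing over all possible values of $u$ we find
\[
\sum_u u^{-s}\le\prod_S\Bigl(\prod_{d\in D(S)}(1-d^{-s})^{-1}-z_S+z'_S\Bigr).
\]
Each factor is finite. It is at most $1+z'_S+2z_S^2$ if $z_S\le1/2$, which holds for all but finitely many $S$. By Lemma \ref{lem:zeta} the product converges. Hence there are $O(x^s)$ possible $u\le x$.

A prime factor of $c$ is at most $t\le\log_2x$, or it divides $|\Out(S)|$ for one of the simple groups involved. For alternating and sporadic groups $|\Out(S)|\le4$. For groups of Lie type the prime factors of $|\Out(S)|$ are $O(\rho+\log q)$, see \cite{At}, and this is $O(\log x)$ by (F1). So all prime factors of $c$ are at most $h=C\log x$, with $C$ absolute. The number of such $c\le x$ is at most
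\[
x^\varepsilon\prod_{p\le h}(1-p^{-\varepsilon})^{-1}\le x^\varepsilon(1-2^{-\varepsilon})^{-\pi(h)}=x^{\varepsilon+o(1)},
\]
because the number $\pi(h)$ of primes up to $h$ is $o(\log x)$. As $s>1/2$ and $\varepsilon>0$ are arbitrary, the bound follows.

2 and 3. Let $2m_1<2m_2<\cdots$ be the basic dimensions other than $4$. Then $m_i>1$, and $\sum1/m_i$ converges by part 1. For $y\ge2$ let $R_y$ be the set of positive integers with no prime factor $\le y$. It is periodic and has positive density. For $m\in R_y$ we have $2m\in\cF$ exactly when some $m_i$ divides $m$.

The elements of $R_y$ divisible by one of $m_1,\dots,m_J$ form a periodic set, and at most $x\sum_{i>J}1/m_i$ integers up to $x$ are divisible by a later $m_i$. Letting $J\to\infty$ we see that $\{m\in R_y:2m\in\cF\}$ has a density $\beta_y$ relative to $R_y$, the limit of the densities of these periodic sets. The multiples of $m_i$ have relative density $1/m_i$ if $m_i\in R_y$, and $0$ otherwise. Therefore
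\[
\beta_y\le\sum_{m_i>y}\frac1{m_i}\longrightarrow0\qquad(y\to\infty),
\]
which is part 3. The density $\delta=1-\beta_2$ is positive, because $\beta_y<1$ for some $y$ and $R_y\subset R_2$ has positive density. Since $34\in\cF$ we have $\delta\le16/17$.

4. Let $p>n$ and $np\in\cF$. A basic divisor of $np$ does not divide $n$, so $p$ is its largest prime factor. Thus different primes $p\le x$ give different elements of $\cB$ up to $nx$, and part 1 applies.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}
\subsection{Characters of small degree}
We use the classification of the irreducible characters of quasisimple groups of degree at most twice a prime divisor of the group order (Tiep and Zalesskii \cite{TZ}), of prime power degree (Malle and Zalesskii \cite{MZ}), and of degree at most $250$ (Hiss and Malle \cite{HM}, with Frobenius--Schur indicators). Together with \cite{At} these give the following. Here $S$ is quasisimple and $\chi$ is a faithful irreducible character of $S$ of degree $d$.

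\begin{itemize}
\item[(L1)] Let $\chi$ be orthogonal, and let $d$ be $18$, $30$, or $2p$ with $p\ne17$ an odd prime. Then one of the following holds.
\begin{enumerate}
\item[(a)] $S$ is a quotient of $\SL_2(q)$ with $q$ odd.
\item[(b)] $S=A_{d+1}$, or $S=\SL_l(2)$ with $d=2^l-2$, and $1+\chi$ is the natural doubly transitive permutation character.
\item[(c)] $S=\PSU_l(2)$ with $l$ even, and $\chi$ is the Weil character of degree $(2^l+2)/3$.
\item[(d)] $(S,d)$ is $(G_2(3),14)$ or $(\PSp_4(4),18)$.
\item[(e)] $\chi$ is one of the characters in bold type in Table \ref{tab}.
\end{enumerate}
\item[(L2)] Let $\chi$ be real-valued and not invariant under $\Aut(S)$, and let $d$ be $9$, $15$ or an odd prime. Then one of the following holds.
\begin{enumerate}
\item[(a)] $S=\PSp_{2l}(q)$ with $l\ge1$ and $q\equiv1\bmod4$, and $\chi$ is one of the two Weil characters of degree $(q^l+1)/2$.
\item[(b)] $S=\SL_2(2^f)$ with $f\ge3$, and $d=2^f\pm1$.
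\item[(c)] $S=M_{12}$ and $d=11$.
\end{enumerate}
\item[(L3)] If $d\in\{3,5\}$, then $S/Z(S)$ is $A_5$, $A_6$, $\PSL_2(7)$, $\PSL_2(11)$ or $\PSU_4(2)$. If $d\in\{6,10\}$ and $\chi$ is orthogonal, it is one of these or $A_7$, $A_{11}$, $M_{11}$. In all these cases the outer automorphism group is a $2$-group.
\end{itemize}

The other infinite families of prime degree do not appear in (L2) for the following reasons. Steinberg characters and the standard characters of $A_a$, $a\ne6$, are invariant. Symplectic Weil characters with $q\equiv3\bmod4$ are not real-valued. Among the Weil characters of degree $(q^l\mp1)/(q\mp1)$ of a linear or unitary group with $l\ge3$ at most one is real-valued, and it is then invariant.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
$S$&transitive permutation characters\\\hline\hline
$M_{11}$&$11=1+\mathbf{10}$\\
$A_7$&$21=1+6+\mathbf{14}$,\quad $15=1+\mathbf{14'}$\\
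$\PSU_3(3)$&$63=1+\mathbf{14}+21+27$\\
$J_2$&$315=1+\mathbf{14}+\mathbf{14'}+36+90+160$\\
$M_{23}$&$23=1+\mathbf{22}$\\
$HS$&$100=1+\mathbf{22}+77$\\
$McL$&$275=1+\mathbf{22}+252$\\
$\PSL_3(3)$&$39=1+12+\mathbf{26}$\\
$\PSL_4(3)$&$117=1+\mathbf{26}+90$,\quad $117=1+\mathbf{26'}+90$\\
${}^3D_4(2)$&$819=1+\mathbf{26}+324+468$\\
$\PSL_3(5)$&$31=1+\mathbf{30}$\\
$\PSU_4(2)$&$72=1+6+15+20+\mathbf{30}$\\\hline
\end{tabular}
\caption{The characters in (L1)(e). The action of degree $39$ is induced from the action of a maximal parabolic subgroup on three points. The action of degree $72$ is on the roots of $E_6$. The other actions are primitive and are listed in \cite{At}.}\label{tab}
\end{table}

\begin{lemma}\label{lem:L1}
None of the representations in {\rm(L1)} is even.
\end{lemma}
\begin{proof}
Case (a) is Lemma \ref{lem:sl2}. In cases (b) and (e) the character has multiplicity one in a transitive permutation character. By Frobenius reciprocity a point stabilizer has a one dimensional fixed point space.

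In case (c) let $Q$ be the unipotent radical of the stabilizer of a maximal totally isotropic subspace. It is the additive group of Hermitian forms $h$ on $\F_4^{l/2}$. By the character formula for the Weil representation \cite{Ge},
\[
3\chi(h)-2=(-2)^{l-\rk h}=\sum_{v\in\F_4^{l/2}}(-1)^{h(v,v)}.
\]
Only $v=0$ contributes to the mean of the right hand side over $Q$. So $\chi$ has mean $1$ on $Q$, and $Q$ has a one dimensional fixed point space.

In case (d) we restrict to $H=\SL_3(3)\subset G_2(3)$ or to $H=\SL_2(16)\subset\PSp_4(4)$. The nontrivial irreducible degrees of $H$ not exceeding $d$ are $12,13$ and $15,16,17$ respectively. So $\chi|_H$ has exactly one nontrivial constituent. If its degree is odd, then $H$ has an odd dimensional fixed point space. Otherwise it has degree $d-2$ and comes from a doubly transitive action of $H$. A point stabilizer then has a three dimensional fixed point space.
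\end{proof}

\subsection{The case analysis}
\begin{proof}[Proof of Theorem \ref{B}]
A Fermat prime greater than $5$ has the form $4^f+1$ with $f\ge2$, so the negative statements follow from Proposition \ref{prop:ex}. Suppose that one of the positive statements is false. Passing to a divisor, we find $n\in\cB$ which is $18$, $30$, or $2p$ with $p$ an odd prime other than a Fermat prime greater than $5$. We apply Theorem \ref{C} with $N=E$. Since $\theta_i(1)\ge3$, we have $t\le2$, and $t=1$ if $n=2p$.

\medskip\noindent\emph{Case 1: $\theta(1)$ is even.}
Let $d=\theta_1(1)$ be the even factor. The character $\theta_1$ is orthogonal. If $d=n$, it is the character of $S_1$ on $V$, contrary to Lemma \ref{lem:L1}. Otherwise $d\in\{6,10\}$ and $n/d\in\{3,5\}$. If $t=1$, then $ek=n/d$ divides $|\Out(S_1/Z(S_1))|$, contrary to (L3). If $t=2$, then $ek=1$ and the character of $S_1$ on $V$ is an odd multiple of $\theta_1$. So $d\in\cF$, and $n$ is not basic.

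\medskip
From now on $\theta(1)$ is odd, so $ek$ is even. If $ek>2$, then $\theta(1)\in\{3,5\}$ and $ek\in\{6,10\}$, again contrary to (L3). So $ek=2$. By Theorem \ref{C} we have $V=W\oplus W'$, where $W$ and $W'$ are inequivalent absolutely irreducible real representations of $E$, interchanged by $G$.

\medskip\noindent\emph{Case 2: $\theta(1)$ is odd and $t=1$.}
Now (L2) applies to $S=E$. Alternative (a) is excluded by Lemma \ref{lem:weil}. In (c) the summands come from the two actions of $M_{12}$ on $12$ points. A point stabilizer of one action fixes a line in one summand and only $0$ in the other.

In (b) the image of $G$ in $\Out(S)=\Z_f$ has even order, so $f$ is even and at least $4$. Then $2^f-1$ is composite, and $2^f+1$ can be prime only if it is a Fermat prime greater than $5$. This leaves $S=\SL_2(16)$ and $n=30$. A subgroup $C$ of order $17$ fixes a line in each of $W$ and $W'$. Its normalizer in $\Aut(S)$ is the Frobenius group $\Z_{17}\rtimes\Z_8$. As the image of $G$ in $\Out(S)$ contains the involution, some $g\in G$ acts on $C$ with order $4$. Since $(30-2)/4=7$, Lemma \ref{lem:odd} gives a contradiction.

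\medskip\noindent\emph{Case 3: $\theta(1)$ is odd and $t=2$.}
We may assume $\theta_1(1)=3$ and $\theta_2(1)\in\{3,5\}$. As $\theta_1$ is orthogonal, $S_1=A_5=\PSL_2(5)$. By Lemma \ref{lem:excl} it is not normal in $G$. So $E=A_5\times A_5$ and $G$ interchanges the factors.

If $\theta_2(1)=5$, the restriction of $V$ to $S_1$ consists of five copies of a three dimensional and three copies of the five dimensional irreducible representation. A dihedral subgroup of order $10$ fixes only $0$ in the former and a line in the latter. Its fixed point space in $V$ has dimension $3$.

Let $\theta_2(1)=3$, and let $W$ and $W'$ afford $\theta_1\otimes\theta_2$ and $\theta_1'\otimes\theta_2'$. If $V$ were isotypic for one $S_i$, it would be so for the other, and $W$ and $W'$ would be equivalent. So $\theta_i'\ne\theta_i$ for both $i$. Fix a primitive fifth root of unity $\zeta$. Choose $x_i\in S_i$ of order $5$ with eigenvalues $1,\zeta^{\pm1}$ on $W$, and hence $1,\zeta^{\pm2}$ on $W'$. By the Frattini argument some $g\in G$ normalizes $P=\langle x_1,x_2\rangle$ and interchanges $W$ and $W'$. Comparing eigenvalues we get $gx_ig^{-1}=x_{\pi(i)}^{\pm2}$ for a permutation $\pi$ of $\{1,2\}$. Multiplying $g$ by an element of $N_E(P)$ we make both signs positive. Then $g$ acts on $C=\langle x_1x_2\rangle$ by squaring, which has order $4$. We have $\dim W^C=\dim (W')^C=3$. Since $(18-6)/4=3$, Lemma \ref{lem:odd} gives the final contradiction.
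\end{proof}

\section{Proof of Theorem C}\label{sec:C}
\begin{proof}
We know that $n\equiv2\bmod4$. Until finiteness is proved, normal subgroups are understood to be closed.

\medskip\noindent\emph{Step 1: assertion 1.}
Let $K=\ker\theta$. The kernels of the $\theta^{(j)}$ are the conjugates of $K$. A closed subgroup of a compact Lie group is not properly contained in one of its conjugates. So $V_\C^K$ is the sum of those isotypic components of $N$ whose kernel equals $K$. It follows that $V$ is the direct sum of the translates of $V^K$, and that $V$ is induced from the representation $V^K$ of $N_G(K)$. This representation is therefore absolutely irreducible. It is even, and its dimension divides $n$. As $n$ is basic, $V^K=V$ and $K=1$.

\medskip\noindent\emph{Step 2: assertions 2 and 3.}
We first note:
\begin{equation}\label{eq:star}
\text{there is no decomposition }V_\C=U\oplus\bar U\text{ whose summands are permuted by }G.
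\end{equation}
Indeed, such a decomposition defines a complex structure on $V$. By irreducibility some $g$ interchanges $U$ and $\bar U$, so $g$ is antilinear. Its determinant is $(-1)^{n/2}=-1$, contrary to Lemma \ref{lem:elem}.

Complex conjugation permutes the $\theta^{(j)}$ and commutes with the action of $G$. If $k$ is odd, it fixes one of them and hence all. If $k=2$, it fixes both by \eqref{eq:star}. In either case $\theta$ is real-valued. If $\theta(1)$ is even, then $e$ and $k$ are odd by \eqref{eq:cliff}. This proves assertion 2 and the first part of assertion 3.

Suppose $k=1$ and $e=2$. Then $V=W\otimes\R^2$, where $W$ is real of odd dimension, and each $g\in G$ acts as $a_g\otimes b_g$ with orthogonal factors. We have $\det b_g=\det g=1$. So the rotations of $\R^2$ commute with $G$, contrary to absolute irreducibility.

\medskip\noindent\emph{Step 3: abelian normal subgroups lie in $\{\pm1\}$.}
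Let $N$ be abelian and normal. By Step 1 the character $\theta$ embeds $N$ in the circle. Hence $X=G/C_G(N)$ is abelian and permutes the $\theta^{(j)}$ simply transitively. If $|N|>2$, then $\bar\theta\ne\theta$, and $X$ contains the inversion $\iota\ne1$. Since $|X|=k$ divides $n$, we have $X=\langle\iota\rangle\times X_0$ with $|X_0|$ odd. The sum $U$ of the isotypic components belonging to the $X_0$-orbit of $\theta$ contradicts \eqref{eq:star}. So $|N|\le2$. Then $N$ is central and consists of scalars.

\medskip\noindent\emph{Step 4: $G$ is finite.}
Suppose that the identity component $N$ is nontrivial. It is semisimple by Step 3, and $\theta(1)>1$ by Step 1. Let $T$ be a maximal torus of $N$, so that $G=N\,N_G(T)$, and let $\lambda\ne0$ be the highest weight of $\theta$. We measure weights with the Killing form. The weights of $V_\C$ of maximal length are the extremal weights of the $\theta^{(j)}$. Each of them belongs to exactly one $\theta^{(j)}$ and has multiplicity $e$ in $V_\C$, and $N_G(T)$ permutes them transitively. As $V$ is real, $-\lambda$ is one of them.

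Let $Y\subset V$ be the real subspace whose complexification is the sum of the weight spaces $V_\lambda$ and $V_{-\lambda}$. Let $M$ be the stabilizer of $\{\pm\lambda\}$ in $N_G(T)$. A weight which is trivial on $\ker\lambda$ is an integer multiple of $\lambda$, and so it is $0$ or $\pm\lambda$. Thus
\[
V^{\ker\lambda}=V^T\oplus Y,
\]
and $Y$ is an even representation of $M$.

It is also absolutely irreducible. The stabilizer $G_\theta$ of $\theta$ acts irreducibly on the isotypic component of $\theta$, and hence projectively irreducibly on the multiplicity space $\C^e$. The Weyl group of $N$ is transitive on the extremal weights of $\theta$, so $G_\theta=NM_0$, where $M_0$ is the stabilizer of $\lambda$ in $M$. Since $N$ acts trivially on the multiplicity space, $M_0$ acts irreducibly on $V_\lambda\cong\C^e$. The spaces $V_{\pm\lambda}$ are inequivalent under $T$, and some element of $M$ interchanges them. This proves the claim.

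An element interchanging $V_\lambda$ and $V_{-\lambda}$ has determinant $(-1)^e$ on $Y$, so $e$ is even. Then $k$ and $\theta(1)$ are odd, and $\theta$ is orthogonal by Step 2. The weights $\pm\lambda$ of $\theta$ therefore span a real plane on which $N\cap M$ acts with image $\OO(2)$. As a representation of $N\cap M$, the space $Y$ is a sum of $e$ copies of this plane. Let $L\subset N\cap M$ be the preimage of the group generated by a reflection. Automorphisms of $\OO(2)$ permute the reflections, and all reflections are conjugate. So Lemma \ref{lem:descent} applies to $Y$, $M$, $N\cap M$ and $L$. It gives $e\in\cF$. But $e$ is a proper divisor of $n$, a contradiction.

\medskip\noindent\emph{Step 5: nilpotent normal subgroups.}
Let $N$ be nilpotent and normal. Its center lies in $\{\pm1\}$ by Step 3, so $N$ is a $2$-group. Suppose it is not abelian. The degree of the faithful character $\theta$ is a power of $2$ dividing $n$, so it is $2$. By assertion 2 the group $N$ embeds in $\OO(2)$ and is dihedral of order at least $8$. Its rotation subgroup is characteristic, which contradicts Step 3. So $N$ is abelian and lies in $\{\pm1\}$.

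\medskip\noindent\emph{Step 6: assertion 4.}
By Step 5 the generalized Fitting subgroup of $G$ is $\{\pm1\}E$. It contains its centralizer \cite[Section 31]{As}, so $C_G(E)=\{\pm1\}$ by Step 3. In particular $E\ne1$. An automorphism of the perfect group $E$ is determined by its action on $E/Z(E)$. Hence $G/\{\pm1\}E$ embeds in $\Out(E/Z(E))$. The order of this quotient is divisible by $n/\theta(1)=ek$, by \cite[Corollary 11.29]{Is}.

Since $E$ is a central product of the $S_i$, the character $\theta$ is a tensor product of irreducible characters $\theta_i$. They are faithful by Step 1, and so not linear. Suppose $\theta$ is orthogonal. Then all $\theta_i$ are real-valued, and those of odd degree are orthogonal. At most one has even degree, and it is orthogonal as well because the Frobenius--Schur indicator is multiplicative. Finally, if some $\theta_i(1)$ were $2$, then $\theta$ would be orthogonal by assertion 2, and $S_i$ would embed in the solvable group $\OO(2)$.
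\end{proof}

\section{Bifurcations}
We record the standard consequence of an odd dimensional fixed point space. It applies in all the dimensions provided by Theorems \ref{A} and \ref{B}, and it requires neither genericity nor any knowledge of the isotropy subgroups.

\begin{proposition}
Let a compact Lie group $G$ act absolutely irreducibly on $\R^n$, where $n>1$ and $n\notin\cF$. Let $F:\R^n\times\R\to\R^n$ be an equivariant $C^1$ map, and write $D_vF(0,\mu)=\sigma(\mu)\,\mathrm{Id}$. Suppose that $\sigma$ changes sign at an isolated zero $\mu_0$. Then the closure of the set of nontrivial zeros of $F$ contains a connected set through $(0,\mu_0)$ which is unbounded or meets the trivial branch at a second point.
\end{proposition}
\begin{proof}
Equivariance gives $F(0,\mu)=0$. Choose $H$ such that $(\R^n)^H$ has odd dimension. The map $F(\cdot,\mu)$ preserves this space. For $\sigma(\mu)\ne0$ the Brouwer index of $0$ for the restricted map is the sign of $\sigma(\mu)$. It changes at $\mu_0$, and the alternative of Rabinowitz \cite{Rab} applies.
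\end{proof}

\section{Remarks on further dimensions}
We have determined the first two elements of $\cB$ and all its elements of the form $2p$, but not the whole set, and we do not know the value of $\delta$. There is also a wide gap between the upper bound in Theorem \ref{A} and the number of basic dimensions obtained from Proposition \ref{prop:ex}. The exponent $1/2$ comes from alternating groups and from groups of Lie type of rank one and two. It would be lowered by extending Lemma \ref{lem:excl} to these groups, including the case of several conjugate components.

For $n\in\cF$ the question of generic bifurcation is a separate one, as the examples in \cite{LM,La,LSch} show. We have not studied it for the groups of Section \ref{sec:constr}.

\begin{thebibliography}{99}
\bibitem{As} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.
\bibitem{BD} A. Bartel and T. Dokchitser, Rational representations and permutation representations of finite groups, Math. Ann. 364 (2016); arXiv:1405.6616.
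\bibitem{ChL} P. Chossat and R. Lauterbach, \emph{Methods in Equivariant Bifurcations and Dynamical Systems}, World Scientific, 2000.
\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{Fd} M. Field, Symmetry breaking for compact Lie groups, Mem. Amer. Math. Soc. 120 (1996), no. 574.
\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge University Press, 2020.
\bibitem{Ge} P. G\'erardin, Weil representations associated to finite fields, J. Algebra 46 (1977), 54--101.
\bibitem{Gh} Z. Ghanem, The Ize conjecture redux: a parity criterion for global equivariant bifurcation guarantees, arXiv:2606.05425.
\bibitem{HL} G. Hiss and R. Lutowski, The eigenvalue one property of finite groups, II, arXiv:2601.09622; see also arXiv:2412.10206.
\bibitem{HM} G. Hiss and G. Malle, Low-dimensional representations of quasi-simple groups, LMS J. Comput. Math. 4 (2001), 22--63; corrigenda, 5 (2002), 95--126.
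\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{LaS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974), 418--443.
\bibitem{La} R. Lauterbach, Equivariant bifurcation and absolute irreducibility in $\R^8$, arXiv:1210.2420.
\bibitem{LM} R. Lauterbach and P. Matthews, Do absolutely irreducible group actions have odd dimensional fixed point spaces?, arXiv:1011.3986.
\bibitem{LSch} R. Lauterbach and S. Schwenker, Equivariant bifurcations in 4-dimensional fixed point spaces, arXiv:1511.00545.
\bibitem{LS1} M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, J. Algebra 276 (2004), 552--601.
\bibitem{LS2} M. W. Liebeck and A. Shalev, Character degrees and random walks in finite groups of Lie type, Proc. London Math. Soc. 90 (2005), 61--86.
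\bibitem{MZ} G. Malle and A. E. Zalesskii, Prime power degree representations of quasi-simple groups, Arch. Math. 77 (2001), 461--468.
\bibitem{Rab} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.
\bibitem{Ras} R. Rasala, On the minimal degrees of characters of $S_n$, J. Algebra 45 (1977), 132--181.
\bibitem{Ru} H. Ruan, Fixed points in absolutely irreducible real representations, Illinois J. Math. 55 (2011), 1551--1567.
\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, Comm. Algebra 24 (1996), 2093--2167.
\end{thebibliography}
\end{document}
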